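\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\kb}[2]{\lvert #1\rangle\langle #2\rvert}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\qq}{\hat{\boldsymbol{q}}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{What Locality Requires:\\
The Uniqueness of the Heisenberg Picture as a Separable Description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unitary quantum theory has a local-realistic model, namely the Heisenberg picture. That model contains far more than the state vector does, and it has been unclear how much of the surplus is demanded by locality and how much is an accident of one construction. In this paper, I show that for a network with an unlimited supply of qubits, all of it is demanded. In every model that satisfies Raymond-Robichaud's axioms of local realism, the states reachable from the initial one form a copy of the Heisenberg picture, system by system. No continuity, linearity or symmetry is assumed. In a finite network with a pure initial state, the same holds for evolutions that leave two given qubits idle, and it can fail if only one is left idle. I also determine the cost of locality. The least dimension of the state space of $n$ qubits in a continuous local-realistic model is exactly $4^n-2$, one less than in the Heisenberg picture, and for $n\geq3$ each individual qubit needs at least $3\cdot4^{n-3}$ parameters.
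\end{abstract}

\section{Introduction}\label{sec:intro}

Einstein \cite{einstein} asked two things of a local description of the world:
\begin{itemize}
\item \textbf{Separability}: Each part of a system has a state of its own, and these states together fix the state of the whole.
\item \textbf{No action at a distance}: What is done to one part makes no difference to the state of a part that is isolated from it.
\end{itemize}
Deutsch \& Hayden \cite{dh} showed that unitary quantum theory can meet both demands if each qubit is described by its Heisenberg-picture observables, which are called its \textit{descriptors}. Raymond-Robichaud \cite{rr-model,rr-equiv} turned the demands into axioms and constructed models of them, and B\'edard \cite{bedard} proved that those models are equivalent to the descriptors. Kuypers \cite{kuypers} has since verified the axioms directly for the descriptors, and also for the relative descriptors of Kuypers \& Deutsch \cite{kd}, which give a local account of Everettian branching. Waegell \cite{waegell} has shown that the descriptors suffice to construct the local wavefunctions of his own formalism.

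These results establish that descriptors are \textit{sufficient} for locality. I shall prove that they are also \textit{necessary}. The distinction matters because, as Marchildon \cite{marchildon} has argued, a realist needs a local model to be a true representation of the world, and its mere existence does not show that. If there were many inequivalent local models, even someone convinced of locality would have little reason to believe in this one.

\subsection{The objection of Wallace and Timpson}

Conjugating all descriptors by a unitary that preserves the Heisenberg state changes no expectation value. Wallace \& Timpson \cite{wt} regard this as a gauge freedom. They argue that descriptors so related should be identified, which leaves only the state vector, and that is not separable. (For a reply, see Deutsch \cite{deutsch}.)

The freedom in question is large. B\'edard \cite{bedard} found that in an $n$-qubit network, the descriptors of one qubit have $3\cdot4^{n-1}$ real parameters and those of the whole network have $4^n-1$, whereas the state vector has $2^{n+1}-2$. One might therefore hope for a compromise, in which most of the surplus is discarded and just enough is kept to remain local. The constraints on arbitrary local models that I know of leave ample room for this. Raymond-Robichaud \cite{rr-model} proved that the state vector alone will not do, and B\'edard observed that sharing out its parameters leaves of order $2^n/n$ for each qubit.

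I shall show that there is almost no room for such a compromise.
\begin{enumerate}
\item If two evolutions leave the same two qubits idle, then in \textit{every} local-realistic model they give a system the same state if and only if they give it the same descriptors (Theorem~\ref{thm:main}). With an unlimited supply of qubits, the Heisenberg picture is therefore the only local-realistic model of the reachable states (Corollary~\ref{cor:unique}).
\item Two idle qubits are needed. Finite networks have local-realistic models strictly coarser than the Heisenberg picture, and one of them violates the above conclusion when a single qubit is idle (Theorem~\ref{thm:sharp}).
\item In a continuous model, such coarsening can remove one parameter from the state of the network, and never more than one. Each qubit keeps at least a sixteenth of the parameters of its descriptors (Theorem~\ref{thm:cost}).
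\end{enumerate}

\section{Local-realistic models}\label{sec:axioms}

Consider a network of $n\geq2$ qubits $\mathcal{Q}_1,\dots,\mathcal{Q}_n$, with Hilbert space $\HH=(\CC^2)^{\otimes n}$. A \textit{system} is a set $S$ of these qubits, with Hilbert space $\HH_S$, and $ST$ denotes the union of disjoint systems $S$ and $T$.

A \textit{local-realistic model} assigns to each system $S$ a set of \textit{noumenal states}, on which the unitary group of $\HH_S$ acts. The action is written $V\star N^S$. The model has \textit{noumenal projectors} $\pi_S$, which take the state of a system to that of its subsystem $S$, in such a way that projecting in stages is the same as projecting at once. It also has a map $\varphi$ from noumenal states to density matrices, which are the \textit{phenomenal states}. These data must obey three conditions:
\begin{itemize}
\item[(L1)] \textit{Separability.} A state $N^{ST}$ is determined by $\pi_S(N^{ST})$ and $\pi_T(N^{ST})$.
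\item[(L2)] \textit{No action at a distance.} For unitaries $V$ on $S$ and $W$ on $T$,
\[
\pi_S\bigl((V\otimes W)\star N^{ST}\bigr)=V\star\pi_S(N^{ST}).
\]
\item[(L3)] \textit{Agreement with quantum theory.}
\[
\varphi(V\star N^S)=V\varphi(N^S)V^\dagger,\qquad
\varphi\bigl(\pi_S(N^{ST})\bigr)=\Tr_T\varphi(N^{ST}).
\]
\end{itemize}
All of this is required by the axioms of Ref.~\cite{rr-model}, which Ref.~\cite{kuypers} also adopts; the function whose existence (L1) asserts is their noumenal product. By induction, (L1) implies that the state of a system is determined by the states of its qubits. The noumenal spaces are bare sets, with no topology or linear structure.

Fix any such model. Fix also an initial state $N_0$ of the network whose phenomenal state is pure, $\varphi(N_0)=\hat\varrho=\kb{\psi}{\psi}$. After the network has evolved by a unitary $U$, the state of $S$ is
\begin{equation}
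N^S(U)\stackrel{\text{def}}{=}\pi_S(U\star N_0).
\end{equation}
I call these states \textit{reachable}.

\section{Descriptors in an arbitrary model}\label{sec:descriptors}

In the Heisenberg picture, the noumenal state of $\mathcal{Q}_a$ after the evolution $U$ consists of the constant $\hat\varrho$ and the triple
\begin{equation}
\qq_a(U)=\bigl(U^\dagger X_aU,\;U^\dagger Y_aU,\;U^\dagger Z_aU\bigr),
\end{equation}
where $X_a,Y_a,Z_a$ are the Pauli matrices of that qubit. A triple obeying the Pauli algebra is the same thing as a unital $*$-homomorphism $\alpha$ from the $2\times2$ matrices $M_2$ to the operators on $\HH$. From now on, I call any such $\alpha$ a \textit{descriptor}. It can be specified in either of two ways:
\begin{itemize}
\item by two anticommuting Hermitian unitaries $z=\alpha(Z)$ and $x=\alpha(X)$, in which case I write $\alpha=(z;x)$;
\item by its \textit{raising operator} $r=\alpha(\kb10)$, which can be any operator with $r^2=0$ and $rr^\dagger+r^\dagger r=1$.
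\end{itemize}
Descriptors \textit{commute} if their images do. Mutually commuting descriptors $\alpha_1,\dots,\alpha_m$ define a representation of $M_2^{\otimes m}$,
\[
\bal(y_1\otimes\dots\otimes y_m)=\alpha_1(y_1)\cdots\alpha_m(y_m).
\]

Any two unital $*$-representations of a full matrix algebra on the same finite-dimensional Hilbert space are unitarily equivalent. Hence, given such $\alpha_1,\dots,\alpha_m$ and any distinct qubits $a_1,\dots,a_m$, there is a unitary $U$ with $\qq_{a_j}(U)=\alpha_j$ for all $j$. A unitary $V$ has the same property exactly when $VU^\dagger$ acts trivially on those qubits. By (L2), it follows that
\begin{equation}\label{eq:easy}
\qq_a(U)=\qq_a(V)\quad\Longrightarrow\quad N^a(U)=N^a(V).
\end{equation}
Thus, in any model, the reachable state of $\mathcal{Q}_a$ is a function of its descriptor $\alpha$. I denote that state by $[\alpha]_a$. The problem is to decide whether this function can lose information.

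\subsection{Conflated descriptors}

Say that the model \textit{conflates} $\alpha$ and $\beta$, written $\alpha\sim\beta$, if $[\alpha]_a=[\beta]_a$ for every qubit $a$. Separability prevents a model from conflating a single pair in isolation: if it fails to distinguish the parts, it must fail to distinguish the whole, and hence also the parts that result from applying a gate to the whole.

\begin{lemma}\label{lem:recombine}
Let $\alpha_1,\dots,\alpha_m$ be mutually commuting descriptors, and likewise $\beta_1,\dots,\beta_m$. Suppose that $[\alpha_j]_{a_j}=[\beta_j]_{a_j}$ for distinct qubits $a_1,\dots,a_m$. Then
\begin{itemize}
\item[(i)] $\bra\psi\bal(y)\ket\psi=\bra\psi\bbe(y)\ket\psi$ for all $y\in M_2^{\otimes m}$;
\item[(ii)] $[\bal\circ\iota]_{a_j}=[\bbe\circ\iota]_{a_j}$ for every $j$ and every unital $*$-homomorphism $\iota:M_2\to M_2^{\otimes m}$.
\end{itemize}
\end{lemma}

\begin{proof}
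Let $S=\{a_1,\dots,a_m\}$, and choose $U,V$ with $\qq_{a_j}(U)=\alpha_j$ and $\qq_{a_j}(V)=\beta_j$. By (L1), $N^S(U)=N^S(V)$, and (L3) gives (i). For (ii), choose a unitary $W$ on $S$ such that $W^\dagger y_{a_j}W=\iota(y)$ for all $y\in M_2$. By (L2), $N^S(WU)=N^S(WV)$. Now project onto $a_j$, whose descriptors after $WU$ and $WV$ are $\bal\circ\iota$ and $\bbe\circ\iota$.
\end{proof}

When $\alpha_j\sim\beta_j$ for all $j$, the qubits $a_j$ can be chosen freely, so
\begin{equation}\label{eq:rule}
\alpha_j\sim\beta_j\ \text{ for all }j\quad\Longrightarrow\quad\bal\circ\iota\sim\bbe\circ\iota.
\end{equation}

A \textit{spectator} of a pair $\alpha,\beta$ is a descriptor that commutes with both. I say that the pair \textit{has two spectators} if it has two that also commute with each other. Every descriptor is conflated with itself, so a spectator can always be adjoined to a conflated pair before applying Eq.~\eqref{eq:rule}. Moreover,
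\begin{equation}\label{eq:anyqubit}
[\alpha]_a=[\beta]_a\ \text{ for one $a$, and the pair has a spectator}\quad\Longrightarrow\quad\alpha\sim\beta.
\end{equation}
To see this, place the spectator on any other qubit $b$, and apply Lemma~\ref{lem:recombine}(ii) at $b$ with $\iota(y)=y\otimes1$.

\section{Uniqueness of the Heisenberg picture}\label{sec:unique}

The main result is the converse of Eq.~\eqref{eq:easy}.

\begin{theorem}\label{thm:main}
Consider any local-realistic model of a finite qubit network, and any initial state with a pure phenomenal state. Let $U$ and $V$ be unitaries that act trivially on the same two qubits. Then, for every system $S$,
\[
N^S(U)=N^S(V)\quad\Longleftrightarrow\quad\qq_a(U)=\qq_a(V)\ \text{ for all }a\in S.
\]
\end{theorem}

Nothing is assumed about the state of the two idle qubits, which may be entangled with the rest. Their role is to supply two spectators.

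The difficulty is that two descriptors may differ only on a subspace orthogonal to $\ket\psi$, where no expectation value detects the difference. The proof uses Eq.~\eqref{eq:rule} repeatedly to move the difference to a place where it can be detected, in conflict with Lemma~\ref{lem:recombine}(i).

\subsection{A shared \texorpdfstring{$z$}{z}-component}

The first step replaces a conflated pair by one whose members have the same $z$-component, without using up either spectator. For a unit vector $\boldsymbol{m}\in\mathbb{R}^3$, write $\sigma_{\boldsymbol m}=m_xX+m_yY+m_zZ$.

\begin{lemma}\label{lem:shared}
Suppose that $\alpha\sim\beta$ and that the pair has two spectators. Let $A=\alpha(\sigma_{\boldsymbol m})$ and $B=\beta(\sigma_{\boldsymbol m})$. Then there is a Hermitian unitary $C$ that anticommutes with $A$ and $B$, commutes with both spectators, and satisfies $(C;A)\sim(C;B)$.
\end{lemma}

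\begin{proof}
Call the spectators $(z_1;x_1)$ and $(z_2;x_2)$. They give a factorisation $\HH=\CC^2\otimes\CC^2\otimes\HH_0$ in which $\alpha$ and $\beta$ act on $\HH_0$. There, $A$ and $B$ are traceless Hermitian unitaries.

By Jordan's lemma \cite{jordan}, two Hermitian unitaries decompose a finite-dimensional space into orthogonal irreducible invariant subspaces of dimension one or two. On the two-dimensional ones, neither operator is scalar, so both are traceless. Let $d_{++},d_{+-},d_{-+},d_{--}$ count the one-dimensional ones according to the signs of $A$ and $B$. The conditions $\Tr A=\Tr B=0$ give $d_{++}=d_{--}$ and $d_{+-}=d_{-+}$. Pairing these subspaces accordingly splits $\HH_0$ into two-dimensional blocks, on each of which $A=\sigma_{\boldsymbol a}$ and $B=\sigma_{\boldsymbol b}$ for some unit vectors. On each block, put $C=\sigma_{\boldsymbol c}$ with $\boldsymbol c$ orthogonal to $\boldsymbol a$ and $\boldsymbol b$.

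It remains to prove the conflation. Call an expression in a symbol $D$ \textit{good} if the model conflates the descriptors obtained from it by putting $D=A$ and $D=B$. Each of the following steps is an instance of Eq.~\eqref{eq:rule} with $m=2$.
\begin{enumerate}
\item Adjoin the spectator $(z_i;x_i)$ to $\alpha\sim\beta$, and take $\iota(Z)=1\otimes Z$ and $\iota(X)=\sigma_{\boldsymbol m}\otimes X$. This shows that $(z_1;x_1D)$ and $(z_2;x_2D)$ are good.
\item The descriptor $(z_1z_2C;x_2)$ commutes with $(z_1;x_1D)$ for both values of $D$. Adjoin it, and take $\iota(Z)=Z\otimes Z$ and $\iota(X)=X\otimes1$. This shows that $(z_2C;x_1D)$ is good.
\item The descriptor $(z_1C;x_1)$ commutes with $(z_2C;x_1D)$ for both values of $D$. Adjoin it, and take $\iota(Z)=Z\otimes1$ and $\iota(X)=X\otimes X$. This shows that $(z_2C;D)$ is good.
\item For each value of $D$, the good descriptors $(z_2C;D)$ and $(z_2;x_2D)$ commute. Combining them with the $\iota$ of step 2 shows that $(C;D)$ is good.\qedhere
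\end{enumerate}
\end{proof}

\subsection{Making the difference observable}

\begin{lemma}\label{lem:observable}
Suppose that $(C;A)\sim(C;B)$, that $A\neq B$, and that the pair has two spectators. Then $\ket\psi$ is an eigenvector of $C$.
\end{lemma}

\begin{proof}
\textit{Step 1: three conflated pairs.} The descriptor $(C;A)$ and the spectators give a factorisation $\HH=\CC^8\otimes\HH_1$ in which their joint representation is $\bal(y)=y\otimes1$. Write $C=(P_+-P_-)\otimes1$, where $P_\pm$ are complementary projectors of rank four. The operator $B$ is a Hermitian unitary that anticommutes with $C$ and commutes with the spectators. It therefore has the form $\kb10\otimes1\otimes1\otimes\tau+\text{h.c.}$ for a unitary $\tau$ on $\HH_1$, and $\tau\neq1$ because $B\neq A$. The joint representation of $(C;B)$ and the spectators is then
\begin{equation}\label{eq:k}
\bbe(y)=k(y\otimes1)k^\dagger,\qquad k=P_+\otimes1+P_-\otimes\tau.
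\end{equation}

Choose any unit vectors $\ket{v_\pm}$ in the ranges of $P_\pm$. Extend them to a new orthonormal basis $\ket s$ of $\CC^8$, labelled by strings $s\in\{0,1\}^3$, as follows. With $|s|$ the number of ones in $s$, the four vectors with $|s|\leq1$ span the range of $P_+$, the four with $|s|\geq2$ span that of $P_-$, and
\[
\ket{000}=\ket{v_+},\qquad\ket{111}=\ket{v_-}.
\]
For $j\in\{1,2,3\}$ and unitaries $w_0,w_1,w_2$ on $\HH_1$, let $\varepsilon_j[w_0,w_1,w_2]$ be the descriptor with raising operator
\begin{equation}
r_j=\sum_{s:\,s_j=0}\kb{s+e_j}{s}\otimes w_{|s|},
\end{equation}
where $s+e_j$ is $s$ with its $j$th bit set to one. These three descriptors are obtained from the $\varepsilon_j[1,1,1]$ by conjugating with the single unitary $\sum_s\kb ss\otimes F_{|s|}$, where $(F_0,F_1,F_2,F_3)=(1,\,w_0,\,w_1w_0,\,w_2w_1w_0)$. Hence they commute, and
\begin{equation}\label{eq:product}
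r_1r_2r_3=\kb{v_-}{v_+}\otimes w_2w_1w_0.
\end{equation}
Taking $\iota(\kb10)=\sum_{s:\,s_j=0}\kb{s+e_j}{s}$ in Eq.~\eqref{eq:rule}, and using Eq.~\eqref{eq:k}, gives $\varepsilon_j[1,1,1]\sim\varepsilon_j[1,\tau,1]$. In other words, $(1,1)$ belongs to the following set of pairs of unitaries on $\HH_1$:
\[
\Gamma\stackrel{\text{def}}{=}\bigl\{(f,h):\ \varepsilon_j[f,1,h]\sim\varepsilon_j[f,\tau,h]\ \text{ for }j=1,2,3\bigr\}.
\]

\textit{Step 2: enlarging $\Gamma$.} I claim that for every unitary $u$ on $\HH_1$,
\begin{equation}\label{eq:closure}
(f,h)\in\Gamma\quad\Longrightarrow\quad(uf,\,u^\dagger h)\in\Gamma.
\end{equation}
Fix $j$, and write $\HH=\CC^2\otimes\HH'$, where the first factor is the $j$th bit and $\HH'=\CC^4\otimes\HH_1$ contains the other two. For a unitary $w$ on $\HH'$, let $E(w)$ be the descriptor with raising operator $\kb10\otimes w$. The hypothesis says that $E(w)\sim E(tw)$, where, in the basis $00,01,10,11$,
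\[
w=\diag(f,1,1,h),\qquad t=\diag(1,\tau,\tau,1).
\]

Suppose more generally that $w$ is any unitary with $E(w)\sim E(tw)$, and let $\gamma$ be a unital $*$-representation of $M_2$ on $\HH'$ that commutes with $t$. Then
\[
\tilde\gamma(y)=\kb11\otimes\gamma(y)+\kb00\otimes w^\dagger\gamma(y)w
\]
commutes with both $\kb10\otimes w$ and $\kb10\otimes tw$, so it is a spectator. Adjoining it and taking $\iota(\kb10)=\kb10\otimes X$ yields
\begin{equation}\label{eq:twist}
E\bigl(\gamma(X)w\bigr)\sim E\bigl(t\,\gamma(X)w\bigr).
\end{equation}
This is a relation of the same form, with the same $t$, so the operation can be repeated.

Now let $\gamma_u$ have raising operator $\kb{10}{01}\otimes1+\kb{00}{11}\otimes u$. It commutes with $t$, because $t$ equals $\tau$ on both $01$ and $10$, and equals the identity on both $00$ and $11$. Direct multiplication gives
\[
\gamma_u(X)\,\gamma_1(X)=\diag(u,1,1,u^\dagger).
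\]
Applying Eq.~\eqref{eq:twist} with $\gamma_1$ and then with $\gamma_u$ thus replaces $w$ by $\diag(uf,1,1,u^\dagger h)$. This holds for each $j$, which proves Eq.~\eqref{eq:closure}.

Apply Eq.~\eqref{eq:closure} with $u_1$, then with $u_2$, and then with either $(u_2u_1)^\dagger$ or $(u_1u_2)^\dagger$. The results are, respectively,\footnote{This way of obtaining commutators from matrices $\diag(u,u^{-1})$ is borrowed from Whitehead's lemma in algebraic $K$-theory.}
\[
\bigl(f,\ u_2u_1u_2^\dagger u_1^\dagger h\bigr)\qquad\text{and}\qquad\bigl(u_2^\dagger u_1^\dagger u_2u_1f,\ h\bigr).
\]
Commutators of unitaries generate the special unitary group. Hence $\Gamma$ contains every pair $(f,h)$ with $f,h\in\mathrm{SU}(\HH_1)$.

\textit{Step 3: comparing expectation values.} Let $\ket{\psi_\pm}=(\bra{v_\pm}\otimes1)\ket\psi\in\HH_1$. Lemma~\ref{lem:recombine}(i), applied to the three conflated pairs and the operator in Eq.~\eqref{eq:product}, gives
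\begin{equation}\label{eq:vanish}
\bra{\psi_-}\,h(\tau-1)f\,\ket{\psi_+}=0\qquad\text{for all }f,h\in\mathrm{SU}(\HH_1).
\end{equation}
The group $\mathrm{SU}(\HH_1)$ is transitive on rays, and $\tau\neq1$. So if $\ket{\psi_+}$ and $\ket{\psi_-}$ were both non-zero, one could choose $f$ to make $(\tau-1)f\ket{\psi_+}$ non-zero, and then $h$ to make it parallel to $\ket{\psi_-}$, contradicting Eq.~\eqref{eq:vanish}. One of the two therefore vanishes for every choice of $\ket{v_+}$ and $\ket{v_-}$. It follows that $\ket\psi$ cannot have non-zero components in both eigenspaces of $C$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a pair of descriptors \textit{exceptional} if they are distinct, are conflated, and have two spectators. I first show that no such pair exists.

Let $\alpha,\beta$ be exceptional, and choose $\boldsymbol m$ such that $A=\alpha(\sigma_{\boldsymbol m})$ differs from $B=\beta(\sigma_{\boldsymbol m})$. By Lemma~\ref{lem:shared}, there is a $C$ for which $(C;A),(C;B)$ is exceptional, and by Lemma~\ref{lem:observable},
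\begin{equation}\label{eq:eigen}
C\ket\psi=\pm\ket\psi.
\end{equation}
Since $A$ anticommutes with $C$, this implies $\bra\psi A\ket\psi=0$. The directions $\boldsymbol m$ on which $\alpha$ and $\beta$ agree lie in a proper subspace of $\mathbb{R}^3$, so the remaining directions span $\mathbb{R}^3$. By linearity, every exceptional pair satisfies
\[
\bra\psi\alpha(Z)\ket\psi=0.
\]
Applied to the exceptional pair $(C;A),(C;B)$, this says that $\bra\psi C\ket\psi=0$, which contradicts Eq.~\eqref{eq:eigen}.

Now suppose that $N^S(U)=N^S(V)$, and let $a\in S$. If $a$ is one of the idle qubits, its two descriptors are trivially equal. Otherwise, the Pauli matrices of the idle qubits are two spectators of the pair $\qq_a(U),\qq_a(V)$. Since $N^a(U)=N^a(V)$, this pair is conflated by Eq.~\eqref{eq:anyqubit}. It is not exceptional, so $\qq_a(U)=\qq_a(V)$. The opposite implication follows from Eq.~\eqref{eq:easy} and (L1).
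\end{proof}

The condition on idle qubits is automatically met if the supply of qubits is unlimited. Consider countably many qubits, whose systems are the finite sets and whose evolutions are unitaries acting on finitely many qubits. An initial condition is a family of states $N_0^T$, one for each system, compatible with the projectors. As usual, let every qubit start in the phenomenal state $\kb00$. Define $N^S(U)=\pi_S(U\star N_0^T)$, where $T$ contains $S$ and the qubits on which $U$ acts. By (L2), the choice of $T$ is immaterial.

\begin{corollary}\label{cor:unique}
In every local-realistic model of this unlimited network, and for every system $S$, the correspondence
\[
\bigl(\qq_a(U)\bigr)_{a\in S}\longmapsto N^S(U)
\]
is a bijection from the descriptors of $S$ to its reachable noumenal states. These bijections preserve projectors, noumenal products, operations and phenomenal states.
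\end{corollary}

\begin{proof}
Given $S$, $U$ and $V$, apply Theorem~\ref{thm:main} to a finite network containing $S$, the qubits on which $U$ or $V$ acts, and two more. This shows that the map is well defined and injective, and it is surjective by definition. On both sides, a projector shrinks $S$ at fixed $U$, the product rejoins two systems at fixed $U$, an operation $W$ replaces $U$ by $WU$, and the phenomenal state is the reduced density matrix after $U$.
\end{proof}

\subsection{Local branching in every model}

When $\mathcal{Q}_a$ has measured the $z$-observable of $\mathcal{Q}_b$ by time $t_0$, its two instances are represented in Refs.~\cite{kd,kuypers} by the relative descriptors
\begin{equation}
\qq_{a,\pm1}(t)=\tfrac12\bigl(1\pm\hat q_{bz}(t_0)\bigr)\,\qq_a(t),
\end{equation}
for as long as $\hat q_{bz}(t_0)$ commutes with $\qq_a(t)$. By Corollary~\ref{cor:unique}, in any model of the unlimited network, these are fixed by the noumenal states of $\mathcal{Q}_a$ at $t$ and of $\mathcal{Q}_b$ at $t_0$. Conversely, their sum fixes the noumenal state of $\mathcal{Q}_a$. The local branching structure found by those authors is therefore present in every such model.

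Not even an instance of zero weight can be left out. Let both qubits be in the state $\ket0$, and apply a CNOT with control $\mathcal{Q}_b$ and target $\mathcal{Q}_a$. The state vector is unchanged, and so is $\qq_{a,+1}$. Only $\qq_{a,-1}$ changes, and it belongs to an outcome of probability zero. Nevertheless, by Theorem~\ref{thm:main}, the gate changes the noumenal state of $\mathcal{Q}_a$ in every local-realistic model of a network of four or more qubits.

\section{Networks without spare qubits}\label{sec:coarser}

A finite network does have local-realistic models coarser than the Heisenberg picture. They come from treating a very small part of the freedom noted by Wallace \& Timpson as gauge.

Let $K$ be a group of unitaries on $\HH$ that commute with $\hat\varrho$. Define a noumenal state of $S$ to be a unital $*$-representation $\bal$ on $\HH$ of the operators on $\HH_S$, where $\bal$ and $k\bal k^\dagger$ are identified for all $k\in K$. Projectors act by restriction, and operations and phenomenal states are given by
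\[
(V\star\bal)(y)=\bal(V^\dagger yV),\qquad\Tr\bigl(\varphi(\bal)\,y\bigr)=\bra\psi\bal(y)\ket\psi.
\]
The initial state is the class of the identity representation. These definitions respect the identification and satisfy (L2) and (L3). The projectors are surjective, and $\varphi$ attains every pure state of the network and every reduction of one, as the pure-state axioms of Ref.~\cite{rr-model} also require. Only separability is in question.

Take $\ket\psi=\ket{0\cdots0}$ and $\omega=e^{2\pi i/3}$, and let $\Pi$ project the first $n-1$ qubits onto $\ket{1\cdots1}$. Consider the groups
\begin{equation}
K_1=\{e^{i\theta\hat\varrho}:\theta\in\mathbb{R}\},\qquad K_2=\{1,\kappa,\kappa^2\},\quad\text{where }\kappa=1+(\omega-1)\Pi.
\end{equation}

\begin{theorem}\label{thm:sharp}
For every $n\geq2$, both $K_1$ and $K_2$ define local-realistic models. In the second, the conclusion of Theorem~\ref{thm:main} fails for two unitaries that act trivially on the last qubit.
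\end{theorem}

\begin{proof}
Let $\bal$ and $\bbe$ represent states of $ST$ with the same projections onto $S$ and onto $T$. After conjugating $\bbe$ by an element of the group, we may assume that
\[
\bbe|_T=\bal|_T,\qquad\bbe|_S=k\,\bal|_S\,k^\dagger
\]
for some $k$ in the group. For all qubits $a\in S$ and $b\in T$, the descriptor $\bal|_b$ then commutes with both $\bal|_a$ and $k\,\bal|_a\,k^\dagger$. Moreover, $k=1+(\lambda-1)P$, where either $P$ is a projector of rank one, or $P$ is a projector of rank two and $\lambda\neq-1$. Lemma~\ref{lem:lowrank} in Appendix~\ref{sec:lowrank} shows that such a $k$ commutes with $\bal|_a$ or with $\bal|_b$.

Since this holds for all $a$ and $b$, the unitary $k$ commutes with all of $\bal|_S$ or with all of $\bal|_T$. In the first case $\bbe=\bal$, and in the second $\bbe=k\bal k^\dagger$. Either way, the two represent the same noumenal state, which proves (L1).

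Finally, $1$ and $\kappa$ act trivially on the last qubit, and in the second model $N^S(\kappa)=N^S(1)$ for every $S$. But $\kappa$ does not commute with $X_1$, so $\qq_1(\kappa)\neq\qq_1(1)$.
\end{proof}

\section{The cost of locality}\label{sec:cost}

Counting parameters requires a topology. Call a model \textit{continuous} if its noumenal spaces are Hausdorff and each map $U\mapsto N^S(U)$ is continuous.

\begin{theorem}\label{thm:cost}
Consider a continuous local-realistic model of $n\geq2$ qubits, and an initial state with a pure phenomenal state.
\begin{itemize}
\item[(a)] The reachable states of any system of $s$ qubits, where $1\leq s\leq n-2$, contain an embedded compact manifold of dimension $(4^n-4^{n-s})/16$.
\item[(b)] The reachable states of the whole network form a compact manifold of dimension $4^n-1$ or $4^n-2$. Both values occur.
\end{itemize}
\end{theorem}

\begin{proof}
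(a) Choose two qubits outside $S$, and restrict $U\mapsto N^S(U)$ to the group $\mathrm{U}(2^{n-2})$ of unitaries that act trivially on them. By Theorem~\ref{thm:main}, the fibres of this map are the cosets of the subgroup $\mathrm{U}(2^{n-2-s})$ that also acts trivially on $S$. The coset space is a compact manifold of dimension $4^{n-2}-4^{n-2-s}$, and a continuous injection of it into a Hausdorff space is an embedding.

(b) The stabiliser $G$ of $N_0$ is a closed subgroup of $\mathrm{U}(2^n)$, and the space of reachable states is homeomorphic to $\mathrm{U}(2^n)/G$. By Eq.~\eqref{eq:easy} and (L1), $G$ contains the phases. By (L3), it preserves the ray of $\ket\psi$. Thus $G=\mathrm{U}(1)\times K$, where $K=\{k\in G:k\ket\psi=\ket\psi\}$, and the dimension in question is $4^n-1-\dim K$.

I claim that $K$ has no element $k$ of order two and determinant one. For such a $k$, the eigenvalue $-1$ would have an even multiplicity $\mu$ with $2\leq\mu\leq2^n-2$. Let $\ket l$, for $0\leq l<2^{n-2}$, be a basis for all qubits but the first two, and put
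\[
u=\sum_lu_l\otimes1\otimes\kb ll,\qquad v=\sum_l1\otimes v_l\otimes\kb ll.
\]
Here $u_0=v_0=Z$, and for $l\geq1$, $v_l=1$ and $u_l\in\{1,Z,-1\}$. The block $l=0$ contributes two eigenvalues $-1$ to $uv$, and each other block contributes zero, two or four. The $u_l$ can therefore be chosen to make the total $\mu$. Since $uv$ fixes
\[
\ket\Phi=\tfrac1{\sqrt2}\bigl(\ket{00}+\ket{11}\bigr)\otimes\ket{l=0},
\]
there is a unitary $g$ with $gkg^\dagger=uv$ and $g\ket\psi=\ket\Phi$.

The state $N=g\star N_0$ is fixed by $uv$, so $u\star N=v\star N$. As $u$ acts trivially on $\mathcal{Q}_2$ and $v$ acts trivially on $\mathcal{Q}_1$, this state agrees with $N$ on each of those qubits, by (L2). It then agrees with $N$ on the pair, by (L1). But $u$ turns the Bell state of the pair into an orthogonal one, contradicting (L3).\footnote{This last step adapts the Bell-state argument by which Raymond-Robichaud \cite{rr-model} excludes the state vector as a noumenal state.} This proves the claim.

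Every compact Lie group of positive dimension contains a circle, and hence an element of order two. So the kernel of $\det:K\to\mathrm{U}(1)$ is finite, and $\dim K\leq1$. The Heisenberg picture has $\dim K=0$. The model defined by $K_1$, with the quotient topology, is continuous because $K_1$ is compact. Its stabiliser consists of the elements of $K_1$ multiplied by phases, so it has $\dim K=1$.
\end{proof}

For a single qubit, part (a) gives $3\cdot4^{n-3}$ parameters. This holds for every qubit in every continuous model, and it is within a factor of sixteen of the $3\cdot4^{n-1}$ used by the descriptors. Part (b) says that the group of unitaries fixing $\ket\psi$, which has dimension $(2^n-1)^2$, contains no subgroup of dimension two or more that a continuous local model could treat as gauge.

\section{The gauge objection in hindsight}

Wallace \& Timpson observed that identifying all empirically equivalent descriptors destroys separability. The results above show that, with an unlimited supply of qubits, identifying any two distinct descriptors is already incompatible with local realism. A finite network allows exceptions, but in a continuous model they save at most one parameter out of $4^n-1$.

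These conclusions depend on the axioms. They concern qubit networks with a pure initial state, and they say nothing about noumenal states that cannot be reached from it. They assume that every unitary is an operation, and that its effect does not depend on the circuit that implements it; a description that stores the list of past gates is therefore not covered. Nor do they compel anyone to accept locality, since one may still keep the state vector and give up separability. But someone who accepts the axioms has no further choice of model to make. The descriptors of Deutsch \& Hayden, and the local branches built from them, follow from local realism together with the predictions of quantum theory.

\appendix
\section*{Appendix}

\section{Unitaries that differ little from the identity}\label{sec:lowrank}

\begin{lemma}\label{lem:lowrank}
Let $\mathcal{A}$ and $\mathcal{B}$ be the images of two commuting descriptors. Let $k=1+(\lambda-1)P$ with $|\lambda|=1$, where either $P$ is a projector of rank one, or $P$ is a projector of rank two and $\lambda\neq-1$. If $k\mathcal{A}k^\dagger$ commutes with $\mathcal{B}$, then $k$ commutes with $\mathcal{A}$ or with $\mathcal{B}$.
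\end{lemma}

\begin{proof}
Suppose that $k$ does not commute with $\mathcal{A}$; in particular, $\lambda\neq1$. Write $\HH=\CC^2_a\otimes\CC^2_b\otimes\mathcal{R}$, with $\mathcal{A}$ and $\mathcal{B}$ acting on the first and second factors, and let $\mathcal{E}$ be the range of $P$.

Both $\mathcal{A}$ and $k\mathcal{A}k^\dagger$ act on $\CC^2_a\otimes\mathcal{R}$, where they are unitarily equivalent representations of $M_2$. So there is a unitary $v$ commuting with $\mathcal{B}$ such that $u=vk$ commutes with $\mathcal{A}$.\footnote{This is the factorisation of a unitary that transfers no information between two subsystems, as in Schumacher \& Westmoreland \cite{sw}.} Then $v$ does not commute with $\mathcal{A}$, and
\begin{equation}\label{eq:uv}
u-v=(\lambda-1)vP.
\end{equation}

For $\zeta\in\CC$, consider the orthogonal vectors $\ket{e_\zeta}=\ket0+\zeta\ket1$ and $\ket{f_\zeta}=-\bar\zeta\ket0+\ket1$ of $\CC^2_a$. With $v_{ij}=\bra iv\ket j$, define an operator on $\CC^2_b\otimes\mathcal{R}$ by
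\[
O_\zeta=\bra{f_\zeta}v\ket{e_\zeta}=v_{10}+\zeta(v_{11}-v_{00})-\zeta^2v_{01}.
\]
This polynomial is not identically zero, since $v$ does not commute with $\mathcal{A}$. Choose distinct $\zeta_1,\zeta_2,\zeta_3$ at which it is non-zero, and let $T_i:\mathcal{E}\to\CC^2_b\otimes\mathcal{R}$ be the partial inner product with $\bra{e_{\zeta_i}}$.

Since $\bra{f_\zeta}u\ket{e_\zeta}=0$, Eq.~\eqref{eq:uv} gives $O_\zeta=(1-\lambda)\bra{f_\zeta}vP\ket{e_\zeta}$. The range of $O_{\zeta_i}^\dagger$ thus lies in $T_i(\mathcal{E})$. But $O_{\zeta_i}^\dagger$ is non-zero and commutes with $\mathcal{B}$, so its range is $\CC^2_b\otimes\mathcal{R}_i$ for a non-zero subspace $\mathcal{R}_i$ of $\mathcal{R}$. This is impossible if $P$ has rank one, which settles that case. If $P$ has rank two, it forces
\[
T_i\xi=L_i\xi\otimes\eta_i\qquad(\xi\in\mathcal{E}),
\]
with $L_i:\mathcal{E}\to\CC^2_b$ invertible and $0\neq\eta_i\in\mathcal{R}$.

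Now $T_3$ is a linear combination of $T_1$ and $T_2$ with both coefficients non-zero. Such a combination is a product only if $L_1$ and $L_2$ are proportional, or $\eta_1$ and $\eta_2$ are. Note also that every $\xi\in\mathcal{E}$ can be written as
\[
\xi=e'_1\otimes L_1\xi\otimes\eta_1+e'_2\otimes L_2\xi\otimes\eta_2,
\]
where $e'_1,e'_2$ is the basis dual to $\bra{e_{\zeta_1}},\bra{e_{\zeta_2}}$.

If $L_1$ and $L_2$ are proportional, then $\mathcal{E}$ is the tensor product of $\CC^2_b$ with a single vector of $\CC^2_a\otimes\mathcal{R}$. Hence $k$ commutes with $\mathcal{B}$, as required.

If $\eta_1$ and $\eta_2$ are proportional, then $\mathcal{E}$ lies in the four-dimensional space $\CC^2_a\otimes\CC^2_b\otimes\eta_1$. This space is invariant under $k$, $\mathcal{A}$ and $\mathcal{B}$, and $k$ is the identity on its orthogonal complement. On this space, the commutant of $\mathcal{B}$ is $\mathcal{A}$, so $k$ normalises $\mathcal{A}$ and restricts to a product $k_a\otimes k_b$, with spectrum $(1,1,\lambda,\lambda)$. If neither factor were scalar, the spectrum would also be a multiple of $(1,\nu,\nu',\nu\nu')$ with $\nu,\nu'\neq1$. That consists of two equal pairs only if $\nu\nu'=1$ and $\nu=\nu'$, which gives $\nu=-1$ and hence $\lambda=-1$, contrary to the hypothesis. So one factor is scalar. It cannot be $k_a$, and therefore $k$ commutes with $\mathcal{B}$.
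\end{proof}

\end{document}
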